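\documentclass[]{spie}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\fin}{\hfill$\square$\medskip}

\title{Gain and entropy in Parrondo's games: sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amengual and Toral compressed the record of the rises and falls of the capital
in Parrondo's games and found that its inverse entropy follows the gain
qualitatively. We make this relation exact. When the capital is read every $n$
rounds, the entropy per character decays as $\rho^n$, up to subexponential
factors. For capital dependent games of any modulus $M\ge2$ we determine, up to
its boundary, the set of all possible pairs of gain $g$ and base $\rho$. In
particular
$|g|\le\max\{\sqrt{1-\rho^2},\;M(1-\rho^2)/(M-(M-2)\rho^2)\}$,
and this is sharp. The extremal game changes abruptly at $|g|=2/(M-2)$ from a
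biased coin to a game with a single bottleneck. We also prove that, in the
original games and for large $n$, maximum gain and minimum entropy occur at
different mixing probabilities.
\end{abstract}

\section{INTRODUCTION}

A Brownian particle can be transported by switching an asymmetric periodic
potential on and off. Parrondo's games\cite{HA99} are the discrete counterpart
of this flashing ratchet: two fair or losing games become winning when they are
mixed. The gain per round plays the role of the current, and one may ask how
much of it can be read from the information content of a trajectory.

Amengual and Toral\cite{AT04,AT05} addressed this question by simulation,
adapting a method that Arizmendi and coworkers had used for thermal ratchets.
They recorded whether the capital had risen over successive intervals of
$\delta_t$ rounds and estimated the entropy per character $h$ of the record with
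{\tt gzip}. They reported that $R=1/h$ agrees qualitatively with the gain and
that both peak at the same mixing probability. For large $\delta_t$ they
explained this by replacing the game with one biased coin of the same gain.

We consider the general \emph{capital dependent game}. A capital $x\in\mathbb Z$
moves to $x+1$, moves to $x-1$, or stays at $x$ with probabilities $p_x>0$,
$q_x>0$ and $r_x\ge0$, which have period $M\ge2$. The case $r_x>0$ covers the
games with self--transition. If $\pi$ is the stationary distribution of the
capital modulo $M$, the gain is $g=\sum_{j=0}^{M-1}\pi_j(p_j-q_j)$. Playing a
game A with probability $\gamma$, and a game B otherwise, gives again a game of
this kind. In the original games, without bias, A is a fair coin and B has
\begin{equation}\label{orig}
M=3,\qquad p_0=\tfrac1{10},\qquad p_1=p_2=\tfrac34,\qquad r_j=0 .
\end{equation}

The history dependent\cite{PHA00} and cooperative\cite{T01} versions belong to a
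wider class, which we call \emph{finite state games}. In these the payoff of a
round is a function of the transition made by a finite irreducible Markov chain.

The entropy of the round by round record was studied by Pearce\cite{P00} and by
Harmer \emph{et al.}\cite{HATPP00} Velocity and diffusion constant of periodic
walks go back to Derrida,\cite{D83} and Ethier and Lee\cite{EL09} proved the law
of large numbers and the central limit theorem for the games. We shall see that
the entropy of the sampled record is governed instead by the large deviation
rate at zero gain. Known general bounds on such rates need more data than the
current. The upper bounds use the entropy production or the cycle
affinities,\cite{GHPE16,PBS16,PV17} and the lower bounds of
Ref.~\cite{BGGG23} use a spectral gap. The speed of a walk has also been
maximized under other constraints, such as a given number of biased
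sites.\cite{PR11}

In this paper we obtain bounds in both directions that involve only the gain and
the modulus, and we show that they cannot be improved (Theorem~\ref{main}). This
is our main result and, to our knowledge, it is new also as a statement about
periodic random walks. We then show that the reported coincidence of the two
peaks fails for large sampling intervals (Theorem~\ref{peaks}). All results are
analytical.

\section{Exact results}

Let $X_t$ be the capital after $t$ rounds, with the underlying chain in its
stationary state, and write $n$ for $\delta_t$. Following the program of
Ref.~\cite{AT04}, the $k$th character $Y_k$ records whether or not
$X_{kn}>X_{(k-1)n}$. We denote by $h_n$ the entropy rate of $(Y_k)$, in nats,
with all correlations included. For an ergodic source this is the limiting code
length per character of the ideal Lempel--Ziv algorithm.\cite{CT06} We do not
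model the finite window of {\tt gzip}.

Multiply each transition probability of the finite chain by $e^{\theta s}$, where
$s$ is the payoff of the transition. Call the resulting matrix $W(\theta)$ and
its Perron root $\Lambda(\theta)$, and define
\begin{equation}
\rho=\inf_{\theta\in\mathbb R}\Lambda(\theta).
\end{equation}
For a capital dependent game, $\rho$ is the spectral radius of the walk on
$\mathbb Z$, and $\rho<1$ exactly when $g\neq0$. Our first result shows that
$\rho$ is the quantity measured by the zipping experiment.

\begin{theorem}\label{ent}
{\rm (a)} For a capital dependent game put $\kappa=\min_j\min(p_j,q_j)$. Then for
every $n\ge1$
\begin{equation}\label{twosided}
\frac{\kappa^{M+1}}{4M^2}\,\frac{\rho^n}{\sqrt n}\;\le\;h_n\;\le\;
\Bigl(1+n\log\frac1\rho\Bigr)\rho^n .
\end{equation}
{\rm (b)} Consider a finite state game with $g\ne0$ whose chain has cycles of
positive and of negative total payoff. Then $h_n^{1/n}\to\rho\in(0,1)$.
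\end{theorem}

Part (b) is a routine consequence of large deviation theory. Part (a) will give
us bounds at finite $n$ and uniformity in $\gamma$. The relation between gain and
entropy is thus a relation between $g$ and $\rho$, which we now determine.

\begin{theorem}\label{main}
Every capital dependent game of modulus $M\ge2$ with $g\ne0$ satisfies
$G_-(\rho)\le|g|\le G_+(\rho)$, where
\begin{equation}\label{Gplus}
G_+(\rho)=\max\left\{\sqrt{1-\rho^2},\;\frac{M(1-\rho^2)}{M-(M-2)\rho^2}\right\}
\end{equation}
and
\begin{equation}\label{Gminus}
G_-(\rho)=\begin{cases}
1-\rho&\text{if self--transitions are allowed},\\[2pt]
1-\rho^2&\text{if they are not, and $M$ is even},\\[2pt]
\dfrac{M(1-\rho^2)}{M-\rho^2}&\text{if they are not, and $M$ is odd}.
\end{cases}
\end{equation}
In each of the three classes, every pair $(g,\rho)$ with $0<\rho<1$ and
$G_-(\rho)<|g|<G_+(\rho)$ is realized by some game.
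\end{theorem}

The first term in Eq.~\eqref{Gplus} is the gain of a biased coin. The second
belongs to a limiting game with one bottleneck, where the player always wins
except at multiples of $M$, at which the probability of losing is $\rho^2$.
Solving Eq.~\eqref{Gplus} for $\rho$ and using Theorem~\ref{ent}(a), we obtain for
every $n$
\begin{equation}\label{cor}
h_n\le\Bigl(1+n\log\frac1{\rho_+}\Bigr)\rho_+^{\,n},\qquad
\rho_+^2=\begin{cases}
1-g^2,&(M-2)|g|\le2,\\[2pt]
\dfrac{M(1-|g|)}{M-(M-2)|g|},&(M-2)|g|\ge2 .
\end{cases}
\end{equation}
No smaller base is valid for all games with the given $g$ and $M$.

This settles the status of the biased coin model of Ref.~\cite{AT04}, whose base
is $\sqrt{1-g^2}$. It gives the slowest possible decay of the entropy when
$M\le4$, and for larger $M$ as long as $|g|\le2/(M-2)$. Beyond that threshold
some games are exponentially less compressible than the coin. The gain does not
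determine the entropy, however. For small $g$ the exponent $\log(1/\rho)$ ranges
from about $g^2/2$ to order $|g|$.

Because of this freedom the two peaks need not coincide. For modulus three they
are always displaced in the same direction.

\begin{theorem}\label{peaks}
Let A be a fair coin and B any fair game of modulus $3$ without
self--transitions. Suppose that their mixtures are not all fair. Then $|g|$ has a
unique maximizer $\gamma_g\in(0,1)$, and there is $\gamma_0<\gamma_g$ such that
\begin{equation}\label{ratio}
\frac{\inf_{\gamma_0\le\gamma\le1}h_n(\gamma)}{\inf_{0\le\gamma\le1}h_n(\gamma)}
\longrightarrow\infty\qquad\text{exponentially fast as }n\to\infty .
\end{equation}
For the original games $\gamma_g=0.414\ldots$, and one can take $\gamma_0=0.39$.
\end{theorem}

The program of Ref.~\cite{AT04} varies $\gamma$ in steps of $0.04$, so a
displacement of this size is easily missed.

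Theorem~\ref{main} does not extend to history dependent games. Let the winning
probability be $x$ after two wins, $1-y$ after two losses and $1-\eta$
otherwise. As $\eta\to0$ the gain tends to $1/(3-2x)$, while runs of losses force
$\rho\ge y$. Hence $(g,\rho)$ can be arbitrarily close to $(1,1)$. If instead
$x=y=\eta\to0$, only the cycle win--win--loss survives. Then
$\Lambda(\theta)\to e^{\theta/3}$ for each $\theta$, and $(g,\rho)\to(1/3,0)$.
Both bounds therefore fail.

\section{Theoretical analysis}

We begin with the standard spectral description of a periodic walk.\cite{Te00}
Let $W(x,y)$ be the transition probabilities on $\mathbb Z$, and choose $m_x>0$
with $m_xp_x=m_{x+1}q_{x+1}$. The matrix $J(x,y)=\sqrt{m_x/m_y}\,W(x,y)$ is
symmetric and periodic. Its diagonal entries are $r_x$ and its off-diagonal
entries are $a_x=\sqrt{p_xq_{x+1}}$. For real $k$ define the Hermitian
$M\times M$ matrix
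\[
(J(k)f)_j=a_je^{ik}f_{j+1}+r_jf_j+a_{j-1}e^{-ik}f_{j-1},
\qquad j\in\mathbb Z/M\mathbb Z .
\]
Put $P=\prod_jp_j$, $Q=\prod_jq_j$ and $c=2\sqrt{PQ}$. Apart from the two full
cycles around the ring, the terms of the following determinants involve only the
$r_j$ and the $a_j^2$. So there is one monic polynomial $\Delta$ of degree $M$
with
\begin{equation}\label{dets}
\det(\lambda-J(k))=\Delta(\lambda)-c\cos Mk,\qquad
\det(\lambda-W(\theta))=\Delta(\lambda)-Pe^{M\theta}-Qe^{-M\theta}.
\end{equation}

The polynomial $\Delta-c$ has only real zeros, so it increases to the right of
the largest one. Since $\min_\theta(Pe^{M\theta}+Qe^{-M\theta})=c$, this largest
zero is $\rho$. Thus $\rho$ is the Perron root of $J(0)$. We denote its positive
unit eigenvector by $\psi$. The entries of $J(k)$ are bounded in modulus by those
of $J(0)$, so all its eigenvalues lie in $[-\rho,\rho]$.

From $\Lambda(0)=1$ and $\Lambda'(0)=g$ we get $\Delta(1)=P+Q$ and
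$g\,\Delta'(1)=M(P-Q)$. Introduce the average over the spectrum
\[
\langle f(\lambda)\rangle=\frac1{2\pi M}\int_{-\pi}^{\pi}
\operatorname{tr}f(J(k))\,dk,\qquad\text{for which}\qquad
\langle\lambda^\ell\rangle=\frac1M\sum_{j=0}^{M-1}W^\ell(j,j).
\]
By Eq.~\eqref{dets},
$\operatorname{tr}(1-J(k))^{-1}=\Delta'(1)/(\Delta(1)-c\cos Mk)$. Integrating over
$k$ gives, for $g\neq0$,
\begin{equation}\label{gain}
\frac1{|g|}=\frac{\Delta'(1)}{M\sqrt{\Delta(1)^2-c^2}}
=\Bigl\langle\frac1{1-\lambda}\Bigr\rangle .
\end{equation}
Without self--transitions $J(k+\pi)=-J(k)$. In that case the spectral average is
symmetric and $\Delta(-\lambda)=(-1)^M\Delta(\lambda)$.

\medskip\noindent\textbf{Proof of Theorem~\ref{ent}.}
Let $H$ be the binary entropy function. Fix one of the two characters. Let
$\varepsilon$ be its probability, and $\varepsilon_j$ its probability when the
interval starts in state $j$. Given that state, the character is independent of
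the earlier ones. This gives the usual bounds for a hidden Markov
source,\cite{CT06}
\begin{equation}\label{hmm}
\sum_j\pi_jH(\varepsilon_j)\le h_n\le H(\varepsilon)
\le\varepsilon\log(e/\varepsilon).
\end{equation}

(a) Suppose $g\ge0$ and extend $\pi$ periodically. The stationary current
$\pi_xp_x-\pi_{x+1}q_{x+1}$ equals $g/M\ge0$ on every bond. Hence
$f_x=\pi_x/m_x$ is nonincreasing, and for $y\le x$
\[
\pi_xW^n(x,y)=\sqrt{\pi_x\pi_y}\,\sqrt{f_x/f_y}\;J^n(x,y)
\le\sqrt{\pi_x\pi_y}\,J^n(x,y).
\]
Summing over $0\le x<M$ and $y\le x$ gives
\[
\Pr(X_n\le X_0)\le(\sqrt\pi,\,J(0)^n\sqrt\pi)\le\rho^n .
\]
For $g<0$ the same argument bounds $\Pr(X_n>X_0)$. The function
$\varepsilon\log(e/\varepsilon)$ increases on $(0,1]$, so the upper bound in
Eq.~\eqref{twosided} follows.

For the lower bound we use the ground state as a trial vector:
\[
(\psi,J(k)\psi)=\sum_jr_j\psi_j^2+2\cos k\sum_ja_j\psi_j\psi_{j+1}
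\ge\rho\cos k .
\]
Choose the integer $\ell\ge0$ with $2\ell\in\{n-1,n-2\}$. Then
\[
\langle\lambda^{2\ell}\rangle\ge\frac1{2\pi M}\int_{-\pi/2}^{\pi/2}
(\rho\cos k)^{2\ell}dk=\frac{\rho^{2\ell}}{2M}\binom{2\ell}{\ell}4^{-\ell}
\ge\frac{\rho^n}{4M\sqrt n}.
\]
So for some $j$ the return probability $W^{2\ell}(j,j)$ is at least
$\rho^n/(4M\sqrt n)$. The remaining one or two rounds can be all wins or all
losses. Hence both $\varepsilon_j$ and $1-\varepsilon_j$ are at least
$\kappa^2\rho^n/(4M\sqrt n)$. Also $\pi_j\ge\kappa^{M-1}/M$, because
$\pi_{i+1}\ge\kappa\pi_i$ for all $i$. Insert these estimates and
$H(u)\ge\min(u,1-u)$ in Eq.~\eqref{hmm}.

(b) Apply Theorem 3.1.2 of Ref.~\cite{DZ98} to the chain of transitions. It
states that $(X_n-X_0)/n$ obeys a large deviation principle with the convex rate
function $I(z)=\sup_\theta\{\theta z-\log\Lambda(\theta)\}$. The two cycles make
$I$ finite, hence continuous, near $0$. Moreover $I(g)=0$, and
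$I(0)=\log(1/\rho)>0$ because $\Lambda'(0)=g\ne0$. The probability of the
character that is opposed to the gain therefore satisfies
$\varepsilon^{1/n}\to\rho$. As $\varepsilon_j\le\varepsilon/\min_i\pi_i$, the left
side of Eq.~\eqref{hmm} is at least $\varepsilon\log(\min_i\pi_i/\varepsilon)$.
The claim follows. \fin

The upper bound of Theorem~\ref{main} rests on an extremal problem for
polynomials, which is solved in the Appendix.

\begin{lemma}\label{poly}
Let $M\ge2$, $0<\rho<1$ and $c\ge0$. Let $\Delta$ be a real monic polynomial of
degree $M$ with $\Delta(-\lambda)=(-1)^M\Delta(\lambda)$ and $\Delta(\rho)=c$.
Suppose that all zeros of $\Delta-c$ and of $\Delta+c$ lie in $[-\rho,\rho]$.
Then
\[
T:=\frac{\Delta'(1)}{\sqrt{\Delta(1)^2-c^2}}\;\ge\;
\min\left\{\frac M{\sqrt{1-\rho^2}},\;M-2+\frac2{1-\rho^2}\right\}.
\]
\end{lemma}

\medskip\noindent\textbf{Proof of Theorem~\ref{main}.}
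\emph{Upper bound.} We first remove the self--transitions. The equation
$J(0)\psi=\rho\psi$ shows that $r_j<\rho$. Let $D$ be the diagonal matrix with
entries $D_j=\sqrt{\rho/(\rho-r_j)}\ge1$. Let $\tilde J$ have zero diagonal and
off-diagonal entries $D_jD_{j+1}a_j$. Then
\[
\rho-\tilde J(k)=D\,N(k)\,D,\qquad N(k):=\rho-J(k)\ge0 .
\]
Since $N(0)$ is singular, $\tilde J(0)$ also has Perron root $\rho$. The matrix
$DND$ has the same eigenvalues as $N^{1/2}D^2N^{1/2}$, and
$N^{1/2}D^2N^{1/2}\ge N$. Hence the ordered eigenvalues of $\tilde J(k)$ do not
exceed those of $J(k)$, and passing to $\tilde J$ does not increase
$\langle(1-\lambda)^{-1}\rangle$.

The polynomial of $\tilde J$ satisfies the hypotheses of Lemma~\ref{poly}, by
Eq.~\eqref{dets} at $k=0$ and $k=\pi/M$. Equation~\eqref{gain} now gives
$M/|g|\ge T$, and the lemma yields $|g|\le G_+(\rho)$.

\emph{Lower bounds.} Equation~\eqref{gain} gives $1/|g|\le1/(1-\rho)$ at once.
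Without self--transitions the symmetry of the spectrum gives
\[
\frac1{|g|}=\Bigl\langle\frac1{1-\lambda^2}\Bigr\rangle
\le1+\frac{\langle\lambda^2\rangle}{1-\rho^2},\qquad
\langle\lambda^2\rangle=\frac2M\sum_ja_j^2 .
\]
Put $u_j=a_j\psi_{j+1}/(\rho\psi_j)$. The eigenvalue equation says that
$1-u_j=a_{j-1}\psi_{j-1}/(\rho\psi_j)$. Thus $0<u_j<1$ and
$a_j^2=\rho^2u_j(1-u_{j+1})$.

The cyclic sum $\sum_ju_j(1-u_{j+1})$ is affine in each $u_j$, so its maximum
over $[0,1]^M$ is attained at a vertex. There it counts the occurrences of $10$
in a cyclic binary word, which number at most $\lfloor M/2\rfloor$. Therefore
$\langle\lambda^2\rangle\le2\lfloor M/2\rfloor\rho^2/M$, which gives the other
two cases of Eq.~\eqref{Gminus}.

\emph{Sharpness.} Take any periodic $a_j>0$ and $r_j\ge0$ for which $J(0)$ has
Perron root $\rho<1$. These data come from a game. Indeed, consider the ring
matrix with entries $a_je^\theta$, $r_j$, $a_{j-1}e^{-\theta}$ in row $j$. Its
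Perron root is $\rho$ at $\theta=0$ and is unbounded as $\theta\to\pm\infty$. So
it equals $1$ at some $\theta$ of either prescribed sign. If $\phi$ is the
corresponding positive eigenvector, set
\[
p_j=a_je^\theta\phi_{j+1}/\phi_j,\qquad
q_j=a_{j-1}e^{-\theta}\phi_{j-1}/\phi_j .
\]
Then $p_j+q_j+r_j=1$ and $p_jq_{j+1}=a_j^2$, and $g$ has the sign of $\theta$.

For fixed $\rho$ these data form a connected set, since they are obtained by
rescaling the points of a convex cone. The same holds if we impose $r\equiv0$.
The right side of Eq.~\eqref{gain} is continuous on the closure of this set. That
closure contains the following points, where all entries not listed are zero and
the last point requires self--transitions.
\begin{center}
\begin{tabular}{ll}
data&value of $1/|g|$\\ \hline
$a_j=\rho/2$ for all $j$&$(1-\rho^2)^{-1/2}$\\
$a_0=\rho$&$1+2\rho^2/[M(1-\rho^2)]$\\
$a_0=a_2=\dots=a_{2\lfloor M/2\rfloor-2}=\rho$\qquad&
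$1+2\lfloor M/2\rfloor\rho^2/[M(1-\rho^2)]$\\
$r_j=\rho$ for all $j$&$(1-\rho)^{-1}$
\end{tabular}
\end{center}
The first line is the biased coin. In the others the eigenvalues are $0$ and
$\pm\rho$, independently of $k$. These points give $G_+$ and $G_-$, and by
connectedness every intermediate value is attained. \fin

\noindent\textbf{Proof of Theorem~\ref{peaks}.}
Write the winning probabilities of B as $(1+b_j)/2$ and put $t=1-\gamma$. The
mixture has $p_j=(1+tb_j)/2$. Let $e_1,e_2,e_3$ be the elementary symmetric
functions of the $b_j$. Fairness of B means $e_3=-e_1$, so that
\[
S:=P+Q=\frac{1+e_2t^2}4,\qquad d:=P-Q=\frac{e_1t(1-t^2)}4 .
\]
By hypothesis $e_1\neq0$. At $t=1$ we have
$0<S=2\sqrt{PQ}=\frac14\prod_j(1-b_j^2)^{1/2}<\frac14$. Hence $-1<e_2<0$, and
$S$ is strictly decreasing in $t$.

Here $\Delta(\lambda)=\lambda^3-(1-S)\lambda$, and therefore
\[
g=\frac{3d}{2+S}=\frac{3e_1t(1-t^2)}{9+e_2t^2}.
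\]
With $v=t^2$, the critical points of $g$ solve $9-(27+e_2)v-e_2v^2=0$. This
quadratic is positive at $v=0$ and negative at $v=1$. So $|g|$ has a unique
maximizer $t_g\in(0,1)$.

Put $w=1-\rho^2$. The equation $\Delta(\rho)=c$ reads
$\rho(S-w)=\sqrt{S^2-d^2}>0$. Thus $0<w<S$ for $0<t<1$, and
\begin{equation}\label{cubic}
d^2=E(w,S):=S^2-(1-w)(S-w)^2=w\,[S(2+S)-w(1+2S-w)] .
\end{equation}
Equivalently, $g^2=\Psi(w,S):=9E(w,S)/(2+S)^2$. In the region $0<w<S\le\frac14$
we have
\[
\partial_wE=(S-w)^2+2(1-w)(S-w)>0,\qquad
\partial_SE=2w(1+S-w)>2w,\qquad E<wS(2+S).
\]
The last two relations give $(2+S)\partial_SE>2E$. So both partial derivatives of
$\Psi$ are positive in this region.

If $0<t<t_g$, then $g^2$ is smaller and $S$ is larger than at $t_g$. Hence
$w(t)<w(t_g)$. At $t_g$ we have $0=\Psi_w\,w'+\Psi_S\,S'$ with $S'<0$, so
$w'(t_g)>0$. It follows that all minimizers of $\rho$ have $t>t_g$, that is,
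$\gamma<\gamma_g$. By continuity there is $\gamma_0<\gamma_g$ with
$\min_{[\gamma_0,1]}\rho>\min_{[0,1]}\rho$. The constant $\kappa$ is bounded away
from zero for $0\le\gamma\le1$, so Eq.~\eqref{twosided} gives Eq.~\eqref{ratio}.

For the games of Eq.~\eqref{orig}, $e_1=\frac15$ and $e_2=-\frac{11}{20}$. The
gain is largest at the root $v=(529-\sqrt{271921})/22$ of $11v^2-529v+180$, which
gives $\gamma_g=0.414\ldots$. Further,
\[
d^2=\frac{v(1-v)^2}{400},\qquad S=\frac{20-11v}{80}.
\]
At $v=0.4$ we find $w>d^2/[S(2+S)]=0.00036/0.428025>0.00084$. Differentiating
Eq.~\eqref{cubic} with respect to $v$ at any maximizer of $w$ gives
\[
(1-v)(3v-1)=110\,w\,(1+S-w)>110\times0.00084=0.0924 .
\]
The left side is increasing on $[0,\frac23]$ and equals $0.0868$ at $v=0.38$.
Hence $v>0.38$ and $\gamma=1-\sqrt v<0.39$. \fin

To summarize, the entropy of the sampled capital measures the probability of
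making no progress in the direction of the gain. In capital dependent games this
confines the gain to an interval, whose exact endpoints are given by
Theorem~\ref{main}. The interval is wide enough to separate the peak of the gain
from the peak of the inverse entropy, and in the original games the two are
indeed separated for large sampling intervals.

\section*{APPENDIX}

We prove Lemma~\ref{poly}. The polynomials involved are those of the
Marchenko--Ostrovskii theory, surveyed in Ref.~\cite{EY11}. The variation used
below is an instance of Markov's classical correction method (see
Ref.~\cite{TY18} for a recent use). The proof does not rely on these references.

For fixed $M$ and $\rho$, the admissible pairs $(\Delta,c)$ form a compact set.
On it $\Delta(1)\pm c\ge(1-\rho)^M$, so $T$ is continuous. It suffices to prove
the inequality for a pair that minimizes $T$.

If $c=0$, the zeros $x_i$ of $\Delta$ are symmetric and include $\pm\rho$. Then
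\[
T=\sum_i\frac1{1-x_i}=\sum_i\frac1{1-x_i^2}\ge M-2+\frac2{1-\rho^2}.
\]
From now on let $c>0$ and $F=\Delta/c$. We show that $T\ge M/\sqrt{1-\rho^2}$.

\medskip\noindent\emph{Step 1: critical values.}
Let $G$ be a real polynomial with only real zeros. Then $(G'/G)'<0$ away from the
zeros, so $GG''<0$ at every critical point where $G\ne0$. Apply this to $F-1$ and
$F+1$. The critical points of $F$, which are real by Rolle's theorem, are then
all simple, with $F\le-1$ at the minima and $F\ge1$ at the maxima. Label them
$\xi_1>\dots>\xi_{M-1}$. They lie in $(-\rho,\rho)$, and $(-1)^iF(\xi_i)\ge1$.

Conversely, let $\tilde F$ have degree $M$, the parity of $F$ and a positive
leading coefficient. Suppose that $\tilde F(\rho)=1$ and
$(-1)^i\tilde F(\xi_i)\ge1$ at these same points. For $|y|<1$, the polynomial
$\tilde F-y$ has a zero in each of the $M$ intervals into which the $\xi_i$
divide $[-\rho,\rho]$. Letting $y\to\pm1$, we see that $\tilde F$ also comes from
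an admissible pair.

\medskip\noindent\emph{Step 2: variation.}
For a critical point $\xi\ge0$ put
\[
\chi(\lambda)=\frac{\lambda(\lambda^2-\rho^2)}{\lambda^2-\xi^2},
\qquad V=\chi F' .
\]
This $V$ is a polynomial of degree $M$ with the parity of $F$. It vanishes at
$\pm\rho$ and at all critical points other than $\pm\xi$. The value $V(\xi)$ is a
positive multiple of $(\xi^2-\rho^2)F''(\xi)$, so it has the sign of $F(\xi)$. By
Step 1, $F+\epsilon V$ is admissible for small $\epsilon>0$. If $|F(\xi)|>1$, it
is also admissible for small $\epsilon<0$.

For $\lambda>\rho$ let $\Theta=\operatorname{arccosh}F$, so that $T=\Theta'(1)$.
The first variation of $\Theta$ is $V/\sqrt{F^2-1}=\chi\Theta'$. Hence
\begin{equation}\label{var}
\frac{dT}{d\epsilon}\Big|_{\epsilon=0}=\chi(1)\,\Theta'(1)\,L(\xi),\qquad
L(\xi)=\frac{\Theta''(1)}{\Theta'(1)}+1+\frac2{1-\rho^2}-\frac2{1-\xi^2},
\end{equation}
where $\chi(1)\Theta'(1)>0$. By minimality, $L(\xi)\ge0$ at every critical point
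$\xi\ge0$, with equality if $|F(\xi)|>1$. But $L$ is strictly decreasing on
$[0,1)$. Therefore $|F|=1$ at all critical points, except possibly $\pm\xi_1$.

If $|F(\xi_1)|=1$ as well, comparing zeros and leading coefficients gives
$M^2(F^2-1)=(\lambda^2-\rho^2)F'^2$. Then $T=M/\sqrt{1-\rho^2}$.

If $M=2$, then $\Delta-c=\lambda^2-\rho^2$ and $\Delta+c=\lambda^2-\beta^2$ with
$\beta$ real. Then $T=2/\sqrt{(1-\rho^2)(1-\beta^2)}\ge2/\sqrt{1-\rho^2}$.

\medskip\noindent\emph{Step 3: the remaining case.}
Let $M\ge3$, $\xi=\xi_1>0$ and $F(\xi)<-1$. Let $\alpha<\xi<\beta$ be the zeros
of $F+1$ next to $\xi$. We have $\beta<\rho$. We also have $\alpha>0$, because
$\alpha>\xi_2\ge0$ when $M\ge4$, and $F(0)=0$ when $M=3$. The polynomial $F^2-1$
has double zeros at the $M-3$ inner critical points and simple zeros at
$\pm\alpha,\pm\beta,\pm\rho$. Thus
\begin{equation}\label{ell}
\frac{F'^2}{F^2-1}=\frac{M^2(\lambda^2-\xi^2)^2}
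{(\lambda^2-\alpha^2)(\lambda^2-\beta^2)(\lambda^2-\rho^2)} .
\end{equation}
Write $z_x=1/(1-x^2)$, so that $1<z_\alpha<z_\xi<z_\beta<z_\rho$.
Equation~\eqref{ell} gives
\begin{equation}\label{Tz}
T=\frac{M\sqrt{z_\alpha z_\beta z_\rho}}{z_\xi},\qquad
\frac{\Theta''(1)}{\Theta'(1)}=2z_\xi-z_\alpha-z_\beta-z_\rho .
\end{equation}
The condition $L(\xi)=0$ therefore becomes the symmetry
\begin{equation}\label{sym}
z_\alpha+z_\beta=1+z_\rho .
\end{equation}

The function $\operatorname{arccosh}(-F)$ vanishes at $\alpha$ and at $\beta$, so
its derivative has integral zero between them. By Eq.~\eqref{ell},
\[
\int_\alpha^\beta\frac{(x^2-\xi^2)\,dx}
{\sqrt{(x^2-\alpha^2)(\beta^2-x^2)(\rho^2-x^2)}}=0 .
\]
Substitute $z=1/(1-x^2)$, for which $dx=dz/(2z^{3/2}\sqrt{z-1})$. This gives
\[
\int_{z_\alpha}^{z_\beta}\Bigl(\frac1{z_\xi}-\frac1z\Bigr)
\frac{dz}{\sqrt{(z-1)(z-z_\alpha)(z_\beta-z)(z_\rho-z)}}=0 .
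\]
Now put $z=\mu+\tau\cos\varphi$, with $\mu=(z_\alpha+z_\beta)/2$ and
$\tau=(z_\beta-z_\alpha)/2$. By Eq.~\eqref{sym},
$(z-1)(z_\rho-z)=(\mu-1)^2-\tau^2\cos^2\varphi$. Symmetrizing under
$\varphi\mapsto\pi-\varphi$, we find
\[
\frac1{z_\xi}=\frac{\int_0^\pi f\,\omega\,d\varphi}{\int_0^\pi\omega\,d\varphi},
\qquad f=\frac{\mu}{\mu^2-\tau^2\cos^2\varphi},\qquad
\omega=\frac1{\sqrt{(\mu-1)^2-\tau^2\cos^2\varphi}} .
\]
Both $f$ and $\omega$ are increasing functions of $\cos^2\varphi$. Chebyshev's
integral inequality then gives
\[
\frac1{z_\xi}\ge\frac1\pi\int_0^\pi f\,d\varphi=\frac1{\sqrt{\mu^2-\tau^2}}
=\frac1{\sqrt{z_\alpha z_\beta}} .
\]
By Eq.~\eqref{Tz}, $T\ge M\sqrt{z_\rho}=M/\sqrt{1-\rho^2}$, which completes the
proof. \fin

\begin{thebibliography}{99}
\bibitem{HA99} G. P. Harmer and D. Abbott, ``Losing strategies can win by
Parrondo's paradox,'' \emph{Nature} \textbf{402}, 864 (1999).
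\bibitem{AT04} P. Amengual and R. Toral, ``Parrondo's games and the zipping
algorithm,'' \emph{Proc. SPIE} \textbf{5471} (2004), arXiv:cond-mat/0402515.
\bibitem{AT05} P. Amengual and R. Toral, ``Transfer of information in Parrondo's
games,'' \emph{Fluct. Noise Lett.} \textbf{5}, L63 (2005).
\bibitem{PHA00} J. M. R. Parrondo, G. P. Harmer and D. Abbott, ``New paradoxical
games based on Brownian ratchets,'' \emph{Phys. Rev. Lett.} \textbf{85}, 5226
(2000).
\bibitem{T01} R. Toral, ``Cooperative Parrondo's games,'' \emph{Fluct. Noise
Lett.} \textbf{1}, L7 (2001).
\bibitem{P00} C. E. M. Pearce, ``Entropy, Markov information sources and Parrondo
games,'' \emph{AIP Conf. Proc.} \textbf{511} (2000).
\bibitem{HATPP00} G. P. Harmer, D. Abbott, P. G. Taylor, C. E. M. Pearce and
J. M. R. Parrondo, ``Information entropy and Parrondo's discrete-time ratchet,''
\emph{AIP Conf. Proc.} \textbf{502} (2000).
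\bibitem{D83} B. Derrida, ``Velocity and diffusion constant of a periodic
one-dimensional hopping model,'' \emph{J. Stat. Phys.} \textbf{31}, 433 (1983).
\bibitem{EL09} S. N. Ethier and J. Lee, ``Limit theorems for Parrondo's
paradox,'' \emph{Electron. J. Probab.} \textbf{14} (2009), arXiv:0902.2368.
\bibitem{GHPE16} T. R. Gingrich, J. M. Horowitz, N. Perunov and J. L. England,
``Dissipation bounds all steady-state current fluctuations,'' \emph{Phys. Rev.
Lett.} \textbf{116}, 120601 (2016).
\bibitem{PBS16} P. Pietzonka, A. C. Barato and U. Seifert, ``Affinity- and
topology-dependent bound on current fluctuations,'' arXiv:1605.07542.
\bibitem{PV17} K. Proesmans and C. Van den Broeck, ``Discrete-time thermodynamic
uncertainty relation,'' arXiv:1708.07032.
\bibitem{BGGG23} G. Bakewell-Smith, F. Girotti, M. Gu\c{t}\u{a} and
J. P. Garrahan, ``General upper bounds on fluctuations of trajectory
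observables,'' \emph{Phys. Rev. Lett.} \textbf{131}, 197101 (2023).
\bibitem{PR11} E. B. Procaccia and R. Rosenthal, ``The need for speed: maximizing
random walks speed on fixed environments,'' arXiv:1109.0832.
\bibitem{CT06} T. M. Cover and J. A. Thomas, \emph{Elements of Information
Theory}, 2nd ed., Wiley, 2006, Secs. 4.5 and 13.5.
\bibitem{Te00} G. Teschl, \emph{Jacobi Operators and Completely Integrable
Nonlinear Lattices}, American Mathematical Society, 2000, Ch. 7.
\bibitem{DZ98} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and
Applications}, 2nd ed., Springer, 1998.
\bibitem{EY11} A. Eremenko and P. Yuditskii, ``Comb functions,'' arXiv:1109.1464.
\bibitem{TY18} S. Tikhonov and P. Yuditskii, ``Sharp Remez inequality,''
arXiv:1809.09726.
\end{thebibliography}

\end{document}
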